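# Higher Chow cycles and the deeper extensions in the fundamental group of a punctured curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskandari expressed the extensions between adjacent weights in the fundamental group of a once-punctured curve as Abel–Jacobi images of algebraic cycles. We show that his cycle is the first in a canonical sequence of higher Chow cycles. The k-th is defined when its predecessors vanish, and its regulator gives all extensions between weights k apart. A nonzero cycle always appears by step 2 in genus at least two, and by step 4 in genus one. Both bounds are attained. In genus at least two the second cycle is indecomposable whenever the Jacobian is not of CM type.

## 1. Introduction

### 1.1 Setting

Let $X$ be a smooth projective geometrically connected curve of genus $g\ge1$ over $K\subset\mathbb C$. Let $e\neq\infty$ be $K$-points, and put $U=X-\{\infty\}$. Fix a coefficient ring $\mathbb Z\subset\Lambda\subset\mathbb Q$. Put $H=H_1(X(\mathbb C),\Lambda)$ and $V=H^\vee$. Let $I$ be the augmentation ideal of $\Lambda[\pi_1(U(\mathbb C),e)]$.

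The algebras $\Lambda[\pi_1]/I^{n+1}$ carry Hain's mixed Hodge structure (MHS), for which multiplication is a morphism [Ha]. Their duals are denoted $L_n$. Thus $I^m/I^{n+1}$ is dual to $L_n/L_{m-1}$, and its weight-graded pieces are $H^{\otimes j}$ for $m\le j\le n$.

Fix $k\ge1$. Suppose that every $I^m/I^{m+k}$ with $m\ge 1$ is *split*, meaning that it is the direct sum of its graded pieces. This is automatic for $k=1$. For $n=m+k$, the preimage of $H^{\otimes m}\subset I^m/I^n$ in $I^m/I^{n+1}$ is an extension
$$\mathbb E_{k,n}\in\operatorname{Ext}^1_{\rm MHS}(H^{\otimes(n-k)},H^{\otimes n}).$$
It determines the whole subquotient:
$$I^m/I^{n+1}\cong\mathbb E_{k,n}\oplus\bigoplus_{m<j<n}H^{\otimes j}.\tag{1}$$

### 1.2 Previous results

**Adjacent weights.** Building on Harris [Hs], Pulte [Pu] and Darmon–Rotger–Sols [DRS], Eskandari [E, Theorem 1] proved that $\mathbb E_{1,n}$ is, up to sign, the Abel–Jacobi image of an explicit cycle $\Delta_{n,e}-Z^\infty_{n,e}$ on $X^{2n-1}$.

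**Weights two apart.** Colombo [Co] and Sarkar–Sreekantan [SS] compare $I/I^4$ for two punctures whose difference is torsion. They identify a component of the difference, lying in $\operatorname{Ext}^1(\mathbb Z(-2),\wedge^2V)$, with a multiple of the regulator of a cycle on the Jacobian. They do not compute the extension for a single puncture. In the hyperelliptic case their cycle is Collino's, which is indecomposable for the very general hyperelliptic curve [Cl, CF].

**Genus one.** The elliptic polylogarithm [BL] describes the metabelian quotient of the fundamental group.

**Real invariants.** Goncharov [Go] describes the real MHS on the fundamental group by Green function integrals. Placini–Stelzig–Zoller [PSZ] found a nonzero ABC–Massey product on every curve of genus at least two. Magalhães [M1, M2] relates such products to obstructions to mixed Hodge formality.

### 1.3 New results

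**Theorem A.** *There are canonical classes*
$$\Xi_k\in \mathrm{CH}^{k+1}(X^{k+2},k-1)_\Lambda$$
*over $K$, where $\Xi_k$ is defined whenever $\Xi_1=\dots=\Xi_{k-1}=0$. If $\Xi_k$ is defined, then every $I^m/I^{m+k}$ is split, and for every $n>k$,*
$$\mathbb E_{k,n}=\pm\operatorname{reg}(\Xi_{k,n}),\qquad 
\Xi_{k,n}=\sum_{i=1}^{n-k}1^{\otimes(i-1)}\otimes\Xi_k\otimes1^{\otimes(n-k-i)}\in \mathrm{CH}^n(X^{2n-k},k-1)_\Lambda .$$
*The sign depends only on $k$ and $n$.*

Here $\Xi_k$ is a correspondence from $X$ to $X^{k+1}$, the symbol $1$ is the projector $\Delta_X-X\times e-\infty\times X$, and the tensor products carry Koszul signs. The case $k=1$, $\Lambda=\mathbb Z$ is Eskandari's theorem. Section 2.4 gives a recursion for representing cycles, and formula (4) gives $\Xi_2$ in closed form for hyperelliptic curves.

The *real regulator* is the regulator followed by passage to real MHS. A class in $\mathrm{CH}^p(Y,1)_{\mathbb Q}$ is *indecomposable* if, over $\mathbb C$, it is not in the image of $\mathrm{CH}^{p-1}(Y_{\mathbb C})_{\mathbb Q}\otimes\mathbb C^\times$.

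**Theorem B.** *Let $\Lambda=\mathbb Q$.*

1. *Suppose $g\ge2$ and $\Xi_1=0$. Then $\Xi_{2,n}$ has nonzero real regulator for every $n\ge3$. It is indecomposable if the Jacobian of $X_{\mathbb C}$ is not of CM type.*
2. *Suppose $g=1$ and $\Xi_1=\Xi_2=\Xi_3=0$. Then $\Xi_4$ has nonzero real regulator.*
3. *Both cases occur. The first occurs for every hyperelliptic curve with $e,\infty$ Weierstrass points. The second occurs for $y^2=x(x^2+65x+1040)$ with $e=(0,0)$ and $\infty$ the origin.*

A variant needs no marked points.

**Theorem C.** *Let $X$ be a complex curve of genus $g\geq2$. Suppose that its Gross–Schoen cycle, based at some $\mathbb Q$-divisor of degree one, vanishes in $\mathrm{CH}_1(X^3)_{\mathbb Q}$. Then the class $\Xi\in\mathrm{CH}^3(X^4,1)_{\mathbb Q}$ defined by (12) has nonzero real regulator. It is indecomposable if the Jacobian is not of CM type.*

No genericity is assumed. Theorem C applies to each hyperelliptic curve, including those over number fields, and to the non-hyperelliptic vanishing examples of [QZ, LS].

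### 1.4 Credit and scope

The complex in §2 comes from the cosimplicial description of $\pi_1$ due to Wojtkowiak, Beilinson and Deligne–Goncharov. The computation in §3 is of the kind made in [Go]. The positivity used in §4 is the one behind the Kawazumi–Zhang invariant [Ka, Z], and is the counterpart here of the nonvanishing in [PSZ]. We do not claim these ingredients as new.

Theorem A assumes that the earlier cycles vanish, not only their regulators. When $\Xi_1\ne0$, we compute $L_n/L_{n-3}$ only over $\mathbb R$ (Proposition 3.2). The comparison theorem of [SS] needs no such vanishing and is not a special case of ours.

## 2. The cycles

### 2.1 Standard inputs

We work in Voevodsky's category $DM=DM_{gm}(K,\Lambda)$, with covariant motives $M(Y)$. We use two standard facts.

**(F1)** [MVW] For $Y$ smooth and $Y'$ smooth projective,
$$\operatorname{Hom}(M(Y),M(Y')[-r])=\mathrm{CH}^{\dim Y'}(Y\times Y',r)_\Lambda .$$
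For a bounded complex $C$ of finite correspondences, $\operatorname{Hom}(M(Y),C[*])$ is the Nisnevich hypercohomology on $Y$ of the Suslin complex $\operatorname{Cor}(-\times\Delta^\bullet,C)$. In the limit over dense open subsets of $Y$, it is the cohomology of the complex of sections.

**(F2)** There is a tensor triangulated Hodge realization $\rho:DM\to D^b(\mathrm{MHS}_\Lambda)$ computing singular homology. See [Hu] for $\Lambda=\mathbb Q$. In general, compose duality, the functor of [Hr, Theorem 7.4.17], and the Hodge realization of Nori motives. By $\operatorname{reg}$ we mean the map induced by $\rho$ on morphisms. On null-homologous cycles it is the Abel–Jacobi map.

For a point $x$, let $p_x$ be the identity map minus the constant map with value $x$. Let $\tilde U$ be the image of the idempotent $p_e$ on $M(U)$, and put $\mathsf H=\tilde U[-1]$. Then $\rho(\mathsf H)=H$.

The fundamental class splits the Gysin triangle $M(U)\to M(X)\to\Lambda(1)[2]$. Hence $\tilde U$ is the summand of $M(X)$ cut out by $\Delta_X-X\times e-\infty\times X$. By (F1),
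$$\operatorname{Hom}(\mathsf H^{\otimes(n-k)},\mathsf H^{\otimes n}[1])\ \text{ is a direct summand of }\ \mathrm{CH}^n(X^{2n-k},k-1)_\Lambda.\tag{2}$$

Let $\delta$ be the diagonal map and put $\bar\delta=(p_e\otimes p_e)\delta:\tilde U\to\tilde U^{\otimes2}$. This map is coassociative already at the level of finite correspondences. Therefore
$$\mathsf b=\sum_{i=1}^j(-1)^{i-1}1^{\otimes(i-1)}\otimes\bar\delta\otimes1^{\otimes(j-i)}:\tilde U^{\otimes j}\to\tilde U^{\otimes(j+1)}$$
satisfies $\mathsf b^2=0$ and is a graded derivation for concatenation. Let
$$C^{[m,n]}=(\tilde U^{\otimes m}\xrightarrow{\mathsf b}\cdots\xrightarrow{\mathsf b}\tilde U^{\otimes n}),$$
placed in degrees $m,\dots,n$. Our third input is the cosimplicial description of $\pi_1$.

**(F3)** ([Wo], [DG, §3]; see [Lo] for the integral form.) There are isomorphisms of MHS $\rho(C^{[1,n]})\cong I/I^{n+1}$, compatible with truncation. On $H^{\otimes n}$ they induce the multiplication isomorphism onto $I^n/I^{n+1}$, up to a universal sign.

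Concretely, a loop $\gamma$ corresponds to the total cycle formed by the simplices $(\gamma(t_1),\dots,\gamma(t_j))$, $t_1\le\dots\le t_j$. Integration over these simplices gives Chen's iterated integrals.

### 2.2 Construction

Consider the triangle
$$\mathsf H^{\otimes(k+1)}\to C^{[1,k+1]}\to C^{[1,k]}\xrightarrow{\mu_k}\mathsf H^{\otimes(k+1)}[1].\tag{3}$$
The map $\mu_k$ is $\pm\mathsf b$ in degree $k$. Let $\mathrm{pr}:C^{[1,k]}\to\mathsf H$ be the projection.

**Lemma 2.1.** *Suppose $\mathrm{pr}$ has a section $s$ in $DM$. Then there is a unique $\Xi_k:\mathsf H\to\mathsf H^{\otimes(k+1)}[1]$ with $\mu_k=\Xi_k\circ\mathrm{pr}$. If $\Xi_k=0$, then $C^{[1,k+1]}\to\mathsf H$ has a section.*

*Proof.* Concatenation is a map of complexes $(C^{[1,k]})^{\otimes j}\to C^{[j,j+k-1]}$. Composing it with $s^{\otimes j}$ gives a section of $C^{[j,j+k-1]}\to\mathsf H^{\otimes j}$.

For $2\le j\le k$, truncate this section to a map $\mathsf H^{\otimes j}\to C^{[j,k+1]}\subset C^{[2,k+1]}$. The composite
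$$\bigoplus_{j=2}^k\mathsf H^{\otimes j}\to C^{[2,k+1]}\to C^{[2,k]}$$
is an isomorphism, by descending induction along the subcomplexes $C^{[j,k]}$. So the second arrow is a split epimorphism, and its connecting map $C^{[2,k]}\to\mathsf H^{\otimes(k+1)}[1]$ is zero.

This connecting map is the restriction of $\mu_k$ to $C^{[2,k]}$. Hence $\mu_k$ factors through $\mathrm{pr}$. The factorization is unique because $\mathrm{pr}$ has a section. Finally, if $\Xi_k=\mu_ks$ vanishes, then $s$ lifts to $C^{[1,k+1]}$ by (3). ∎

For $k=1$ the map $\mathrm{pr}$ is the identity. So the lemma and (2) define the classes of Theorem A inductively, independently of all choices. We regard $\Xi_{k,n}$ as a morphism $\mathsf H^{\otimes(n-k)}\to\mathsf H^{\otimes n}[1]$.

In particular $\Xi_{1,n}=\pm\mathsf b$. This is the component in (2) of the alternating sum of the graphs of the diagonal embeddings $X^{n-1}\to X^n$. It is also the component of $\Delta_{n,e}-Z^\infty_{n,e}$, since the projectors kill the correction terms that remain in that difference. This identifies the case $k=1$ with [E].

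### 2.3 Proof of Theorem A

Suppose $\Xi_k$ is defined, and choose a section $s$. By (F3), $\rho(s):H\to I/I^{k+1}$ is a section in MHS. Its products give sections $H^{\otimes j}\to I^j/I^{j+k}$ for all $j$. Taking $m\le j<m+k$, these split $I^m/I^{m+k}$.

Up to sign, the realization of (3) is the extension
$$0\to H^{\otimes(k+1)}\to I/I^{k+2}\to I/I^{k+1}\to0 .$$
Its pullback along $\rho(s)$ is $\mathbb E:=\mathbb E_{k,k+1}$. Hence $\mathbb E=\pm\rho(\mu_ks)=\pm\operatorname{reg}(\Xi_k)$.

Now let $n=m+k$. Multiplication gives a morphism $\mathbb E^{\otimes m}\to\mathbb E_{k,n}\subset I^m/I^{n+1}$. It kills all tensors with at least two factors in $H^{\otimes(k+1)}$, because $m+2k>n$.

The quotient of $\mathbb E^{\otimes m}$ by these tensors is an extension of $H^{\otimes m}$ by $m$ copies of $H^{\otimes n}$. Its $i$-th component is $1^{\otimes(i-1)}\otimes\mathbb E\otimes1^{\otimes(m-i)}$. Multiplication induces the identity on $H^{\otimes m}$ and the sum map on the $m$ copies. Therefore
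$$\mathbb E_{k,n}=\sum_{i=1}^m1^{\otimes(i-1)}\otimes\mathbb E\otimes1^{\otimes(m-i)}=\pm\operatorname{reg}(\Xi_{k,n}),$$
since $\rho$ is a tensor functor. ∎

### 2.4 Explicit representatives

Here $\partial$ denotes the simplicial boundary.

**Proposition 2.2.** *Suppose $\Xi_k$ is defined. There are a dense open $U'\subset U$ and correspondences $Z_j\in\operatorname{Cor}(U'\times\Delta^{j-1},\tilde U^{\otimes j})$, $1\le j\le k$, with*
$$Z_1=p_e|_{U'},\qquad \partial Z_{j+1}=\mathsf bZ_j .$$
*For any such choice, $\mathsf bZ_k$ represents the restriction of $\pm\Xi_k$ to $U'\times X^{k+1}$.*

*Proof.* Suppose $Z_1,\dots,Z_j$ are given. With suitable signs they form a cocycle in the total Suslin complex of $C^{[1,j]}$. They thus define $t:M(U')[-1]\to C^{[1,j]}$ with $\mathrm{pr}\circ t=Z_1$. By Lemma 2.1,
$$\pm[\mathsf bZ_j]=\mu_jt=\Xi_j\circ Z_1.$$
For $j=k$ this is the last assertion. For $j<k$ the class is zero, so by (F1) the cycle $\mathsf bZ_j$ becomes a boundary after shrinking $U'$. ∎

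A *$K_1$-chain* is a linear combination of pairs $(Y,f)$, where $f$ is a nonzero rational function on a subvariety $Y$. Such chains push forward by norms, compatibly with divisors. A chain with divisor zero defines a class in $\mathrm{CH}^*(-,1)$.

**Proposition 2.3.** *Let $U$ be the curve $y^2=q(x)$, with $q$ squarefree of degree $2g+1$ and $q(0)=0$. Let $e=(0,0)$, let $\iota$ be the hyperelliptic involution, and assume $1/2\in\Lambda$. Then $\Xi_1=0$ and*
$$2\,\Xi_2=\pm(p_\infty\times p_e\times p_e\times p_e)_*(\phi_1-\phi_2-\phi_3+\phi_4)_*\Big(X^2,\ 1-\frac{x(s)}{x(t)}\Big),\tag{4}$$
*where $\phi_1,\dots,\phi_4$ send $(s,t)\in X^2$ respectively to*
$$(s;t,t,s),\quad(s;t,s,s),\quad(s;\iota s,\iota s,t),\quad(s;\iota s,t,t).$$

*Proof.* The equation $x(t)=\tau x(s)$ defines a finite correspondence from $U_s\times\mathbb A^1_\tau$ to $U_t$. It sends $e\times\mathbb A^1$ to $2e$, so it induces a homotopy $h$ on $\tilde U$ from $0$ to $1+\iota$. Since $\bar\delta\iota=(\iota\otimes\iota)\bar\delta$, the correspondence
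$$Z_2=\tfrac12\big(\bar\delta h+(h\otimes1)\bar\delta-(\iota\otimes h)\bar\delta\big)$$
has boundary $\bar\delta$. Thus $\Xi_1=0$, and Proposition 2.2 applies with $U'=U$.

The map $\mathsf b=\bar\delta\otimes1-1\otimes\bar\delta$ kills the first term of $Z_2$. The other two terms give $\phi_1-\phi_2-\phi_3+\phi_4$. One passes from cycles over $\Delta^1$ to $K_1$-chains using the function $(\tau-1)/\tau=1-x(s)/x(t)$. This proves (4) on $U\times X^3$.

The divisor of this function on $X^2$ is
$$\{t=s\}+\{t=\iota s\}-2\{s=\infty\}-2\{t=e\}.$$
The eight images of the first two components cancel in pairs, and the projectors kill the images of the last two. So the right side of (4) is closed on $X^4$. Both sides push forward to zero on the last three factors. Since $M(X)=M(U)\oplus\Lambda(1)[2]$, they are equal. ∎

This proves the first assertion of Theorem B(3).

## 3. The real mixed Hodge structure

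This section assumes no vanishing of cycles.

### 3.1 Deligne's splitting

A real MHS $M$ has the Deligne bigrading [PS, §3.1]
$$M^{p,q}=F^p\cap W_{p+q}\cap\Big(\bar F^q\cap W_{p+q}+\sum_{j\ge2}\bar F^{q-j+1}\cap W_{p+q-j}\Big).$$
It gives an isomorphism $\sigma:\operatorname{Gr}^WM_{\mathbb C}\to M_{\mathbb C}$, compatible with morphisms, tensor products and duals. Put $\bar\sigma(w)=\overline{\sigma(\bar w)}$. Then $M$ is split if and only if $\sigma=\bar\sigma$. Moreover
$$\sigma^{-1}\bar\sigma=1+\epsilon_2+\epsilon_3+\cdots,$$
where $\epsilon_j$ lowers weights by $j$. The operator $\epsilon_2$ is functorial and obeys the Leibniz rule on tensor products. In particular, it is additive on extensions between two pure structures whose weights differ by two.

### 3.2 A flat connection

Identify $V_{\mathbb C}$ with the harmonic 1-forms, and put $(\alpha,\beta)=\int_X\alpha\wedge\beta$. Let $z$ be a local coordinate at $\infty$. Call a smooth function on $U$ *moderate* if it is $O(|\log|z||^N)$ for some $N$. Call a smooth 1-form moderate if its coefficients are $O(|z|^{-1}|\log|z||^N)$.

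A function with moderate differential is moderate. For a closed moderate form $\psi$ and a harmonic form $\eta$,
$$([\psi],\eta)=\int_X\psi\wedge\eta.\tag{5}$$
Indeed, write $\eta=\eta_c+df$, with $\eta_c$ compactly supported in $U$ and $f$ smooth on $X$ with $f(\infty)=0$. Stokes' theorem gives $\int\psi\wedge df=0$.

Let $\omega_1,\dots,\omega_g$ be a basis of holomorphic forms. Let $A_i$ and $B_i=\bar A_i$ form the basis of $H_{\mathbb C}$ dual to $\omega_i,\bar\omega_i$. We use power series in these noncommuting letters. A subscript $n$ denotes the part of length $n$.

Put $\nu_1=\sum\omega_iA_i$. For $n\ge2$, define an $H_{\mathbb C}^{\otimes n}$-valued $C^\infty$ section $\nu_n$ of $\Omega^1_X(\infty)$ by
$$d\nu_n=-\bar\nu_1\wedge\nu_{n-1}-\nu_{n-1}\wedge\bar\nu_1\ \text{ on }U,\qquad\int_X\nu_n\wedge\eta=0\ \text{ for all harmonic }\eta.\tag{6}$$
There is a unique solution, because $H^1(\Omega^1_X(\infty))=0$ and $H^0(\Omega^1_X(\infty))=H^0(\Omega^1_X)$. Every word occurring in $\nu_n$ contains exactly one letter $A$.

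The form $\Omega=\bar\nu_1+\sum_{n\ge1}\nu_n$ satisfies $d\Omega+\Omega\wedge\Omega=0$. Let $\Theta=1+\int\Omega+\int\Omega\Omega+\cdots$ be its transport from $e$. This is a function on the universal cover of $U$, with $d\Theta=\Theta\Omega$.

For $w\in V_{\mathbb C}^{\otimes n}$, the function $S(w):\gamma\mapsto\langle w,\Theta(\gamma)\rangle$ lifts $w$ to $(L_n/L_0)_{\mathbb C}$. If $w$ has type $(p,q)$, each iterated integral in $S(w)$ contains $p$ logarithmic $(1,0)$-forms. By Hain's definition of the Hodge filtration, $S(w)\in F^p$. Likewise $\bar S(w):=\overline{S(\bar w)}\in\bar F^q$.

Put $G=\Theta^{-1}\bar\Theta$. Then $G(e)=1$, $G_1=0$ and
$$dG=G\bar\Omega-\Omega G.\tag{7}$$

**Lemma 3.1.** *Let $n\ge2$, and suppose $G_1,\dots,G_{n-1}$ are single-valued on $U$. Then $\psi_n=dG_n$ is a closed moderate form on $U$. For $w\in V_{\mathbb C}^{\otimes n}$,*
$$S(w)=\sigma(w),\qquad\bar\sigma(w)-\sigma(w)=[\langle w,\psi_n\rangle]\in V_{\mathbb C}=(L_1/L_0)_{\mathbb C}.$$

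*Proof.* The first assertion follows from (7) by induction. For a loop $\gamma$, we have $G(\gamma)=1+\int_\gamma\psi_n$ modulo longer words. Hence $\bar S(w)-S(w)$ is the class $c=[\langle w,\psi_n\rangle]$.

It remains to show that $S(w)\in M^{p,q}$ when $w$ has type $(p,q)$. For $n=2$ we have $\psi_2=\bar\nu_2-\nu_2$, so $c=0$ by (5) and (6). For $n\ge3$, use the term $j=n-1$ in the definition of $M^{p,q}$. It then suffices to show that $c\in\bar F^{2-p}V_{\mathbb C}$.

- For $p\ge2$ there is nothing to prove.
- Modulo words containing an $A$, we have $\Omega\equiv\bar\nu_1\equiv\bar\Omega$, so $G\equiv1$. Thus $c=0$ for $p=0$.
- The $(1,0)$-part of (7) is $G\nu_1-\sum_{j\ge1}\nu_jG$. By the previous item, its terms with exactly one $A$ sum to $-\sum_{j\ge2}\nu_j$. So for $p=1$, equations (5) and (6) give $(c,\bar\omega_i)=0$ for all $i$. This says that $c\in\bar F^1$. ∎

For harmonic $\alpha,\beta$, let $u_{\alpha\beta}$ be the unique moderate function with
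$$i\partial\bar\partial u_{\alpha\beta}=-\alpha\wedge\beta\ \text{ on }U,\qquad u_{\alpha\beta}(e)=0.$$
It is a Green potential with at most a logarithmic singularity at $\infty$. It is smooth on $X$ if $(\alpha,\beta)=0$. Uniqueness holds because a moderate harmonic function on $U$ is constant, by the residue theorem. Define $D:V_{\mathbb R}^{\otimes3}\to V_{\mathbb R}$ by
$$(D(\alpha\otimes\beta\otimes\gamma),\eta)=\int_X(u_{\alpha\beta}\,\gamma-u_{\beta\gamma}\,\alpha)\wedge\eta.\tag{8}$$

**Proposition 3.2.** *For every $(X,\infty,e)$ and $n\ge3$, the operator $\epsilon_2$ of $L_n/L_{n-3}$ is $iD_n$, where*
$$D_n=\sum_{j=0}^{n-3}1^{\otimes j}\otimes D\otimes1^{\otimes(n-3-j)}:V_{\mathbb R}^{\otimes n}\to V_{\mathbb R}^{\otimes(n-2)}.$$

*Proof.* We saw that $[\psi_2]=0$, so $G_2$ is single-valued. From $\partial G_2=-\nu_2$ we get $\bar\partial\partial G_2=\Omega_1\wedge\Omega_1$. Therefore
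$$\langle\alpha\otimes\beta,G_2\rangle=iu_{\alpha\beta}.\tag{9}$$
By (7), $\psi_3=\bar\nu_3-\nu_3+G_2\Omega_1-\Omega_1G_2$. Lemma 3.1, with (5), (6) and (9), now gives the case $n=3$.

For general $n$, apply the Leibniz rule to the multiplication map $(I/I^4)^{\otimes(n-2)}\to I^{n-2}/I^{n+1}$ and dualize. ∎

## 4. Genus at least two

Call real harmonic forms $\alpha,\beta$ an *isotropic pair* if they are linearly independent and $(\alpha,\beta)=0$. Such pairs exist when $g\ge2$.

For an isotropic pair, the form $\alpha\wedge\beta$ is not identically zero. Otherwise, writing $\alpha=\operatorname{Re}\omega$ and $\beta=\operatorname{Re}\omega'$ with $\omega,\omega'$ holomorphic, the meromorphic function $\omega/\omega'$ would be real-valued and hence a real constant.

So $u=u_{\alpha\beta}$ is real, smooth on $X$ and nonconstant. By (8) and Stokes' theorem,
$$(D(\alpha\otimes\beta\otimes\alpha),\beta)=2\int_Xu\,\alpha\wedge\beta=2i\int_X\partial u\wedge\bar\partial u=\|du\|^2>0.\tag{10}$$
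This number is independent of $e$ and $\infty$, so it cancels in any difference taken between two punctures.

Let $\mathrm{Hg}\subset \mathrm{Sp}(V_{\mathbb Q})$ be the Hodge group. It is the smallest $\mathbb Q$-subgroup whose real points contain the circle defining the Hodge structure. It fixes all Hodge tensors, and it is commutative exactly when the Jacobian is of CM type.

**Lemma 4.1.** *Suppose $g\ge2$ and the Jacobian is not of CM type. There are $N\in\operatorname{Lie}\mathrm{Hg}_{\mathbb R}$ and an isotropic pair with $N\alpha=a\alpha$ and $N\beta=b\beta$, where $a>0$ and $b\ge0$.*

*Proof.* Let $J\in\mathrm{Hg}(\mathbb R)$ be the complex structure. If $J$ were central, the circle $\cos t+J\sin t$ would lie in the centre. The centre is defined over $\mathbb Q$, so $\mathrm{Hg}$ would be commutative.

Hence $\operatorname{Ad}J$ is a nontrivial involution, and some $N\neq0$ satisfies $NJ=-JN$. Then $(Nx,Jy)=(x,JNy)$. So $N$ is self-adjoint for the definite form $(x,Jy)$, and is diagonalizable over $\mathbb R$.

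The map $J$ exchanges opposite eigenspaces. Thus some eigenvalue is positive, and the nonnegative eigenvalues have total multiplicity at least $g\geq 2$. Choose independent eigenvectors $\alpha,\beta$ accordingly. Since $N$ is infinitesimally symplectic, $(a+b)(\alpha,\beta)=0$. ∎

*Proof of Theorem B(1).* By Theorem A, (1) and Proposition 3.2, the operator $\epsilon_2$ of $\operatorname{reg}(\Xi_{2,n})$ is the transpose of $\pm iD_n$.

For an isotropic pair, put $w=\alpha\otimes\beta\otimes\alpha^{\otimes(n-2)}$. Pair the first factor of $D_nw$ with $\beta$. All terms with $j>0$ begin with $\alpha$ and so contribute zero. By (10), the result is
$$\|du\|^2\,\alpha^{\otimes(n-3)}\neq0.\tag{11}$$
Hence the real regulator is nonzero.

Suppose $\Xi_{2,n}$ is decomposable. Then its regulator is a sum of extensions of the following form: tensor a Kummer extension with $H^{\otimes(n-2)}$, and push out along a morphism of Hodge structures $H^{\otimes(n-2)}(1)\to H^{\otimes n}$. Its operator $\epsilon_2$ is a linear combination of these morphisms. So $D_n$ commutes with $\mathrm{Hg}$.

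If the Jacobian is not of CM type, take the pair from Lemma 4.1. By its construction, the tensor (11) then has $N$-eigenvalue $(n-1)a+2b$. But $\alpha^{\otimes(n-3)}$ has eigenvalue $(n-3)a$. This contradicts $a+b>0$. ∎

## 5. Genus one

### 5.1 Proof of Theorem B(2)

By Theorem A and (1), it suffices to prove the following.

**Proposition 5.1.** *If $g=1$, then $L_5/L_0$ is not split over $\mathbb R$, for any $e$ and $\infty$.*

*Proof.* Suppose it is split. Then $\sigma=\bar\sigma$, so Lemma 3.1 shows inductively that $G_1,\dots,G_5$ are single-valued and have moderate differentials.

Let $z$ be a flat coordinate. Write $\nu_1=A\,dz$ and $\nu_n=\Phi_n\,dz$. The $dz$-part of (7) gives
$$\partial_zG_2=-\Phi_2,\qquad\partial_zG_3=-[A,G_2]-\Phi_3,$$
$$\partial_zG_5=-[A,G_4]-\Phi_2G_3-\Phi_3G_2-\Phi_5 .$$
By (9), $G_2=v\theta$, where $\theta=AB-BA$ and $v$ is real and nonconstant.

Let $\ell$ be the sum of the coefficients of the four words $A^jB^2A^{3-j}$, $0\le j\le3$. It kills every commutator $[A,\cdot\,]$. It also kills $\Phi_5$, $\Phi_3G_2$ and $G_2\Phi_3$, whose words contain at most two $A$'s. Moreover,
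$$\ell(\theta[A,\theta])=\ell\big((AB-BA)(AAB-2ABA+BAA)\big)=1.$$

Let $\operatorname{Av}$ denote the average over $X$. By (5), $\operatorname{Av}(\partial_zf)=0$ whenever $df$ is moderate. Applying this to $G_5$ and to $G_2G_3$ gives
$$\begin{aligned}
0=\operatorname{Av}\ell(\partial_zG_5)&=\operatorname{Av}\ell\big((\partial_zG_2)G_3\big)=-\operatorname{Av}\ell(G_2\,\partial_zG_3)\\
&=\operatorname{Av}\ell(G_2[A,G_2])=\operatorname{Av}(v^2)>0 .
\end{aligned}$$
This is a contradiction. ∎

### 5.2 The bound four is attained

Let $K=\Lambda=\mathbb Q$. Let $X$ be $y^2=x(x^2+65x+1040)$, with $e=(0,0)$. Its discriminant is $1040^3$. Its $j$-invariant is $17^3$, which is not one of the thirteen rational CM values. Proposition 2.3 gives $\Xi_1=0$. We show that $\Xi_2=\Xi_3=0$.

**Step 1: $D=0$.** Let $\lambda$ be the archimedean Néron function, normalized to have mean zero. It satisfies [Si, VI.3]
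$$\lambda(P+Q)+\lambda(P-Q)=2\lambda(P)+2\lambda(Q)-\log|x(P)-x(Q)|+\tfrac16\log|\mathrm{disc}|.$$
Apply this to $(P,e)$ and to $(P+e,e)$, and add. Since $x(P)x(P+e)=1040$, we get
$$4\lambda(e)=\log1040-\tfrac13\log 1040^3=0.$$
So every $u_{\alpha\beta}$ is a multiple of $\lambda$ and has mean zero. Harmonic forms are translation invariant, so (8) gives $D=0$.

**Step 2: the contractions of $\Xi_2$ vanish.** The class of the diagonal gives a pairing $\kappa:\tilde U^{\otimes2}\to\mathbb Q(1)[2]$. Apply it to two adjacent target factors of $\Xi_2$, with coordinates $x_j,x_{j+1}$. We obtain
$$\zeta\in\operatorname{Hom}(\tilde U,\tilde U(1)[1])\subset \mathrm{CH}^2(X^2,1)_{\mathbb Q}.$$

Call a $K_1$-chain *special* if its supports, and all components of the divisors of its functions, are torsion translates of abelian subvarieties. The chain (4) is special.

To compute $\zeta$, we may replace the diagonal by $\{x_j-x_{j+1}=t\}$ for any torsion point $t$, since the two divisors are rationally equivalent with $\mathbb Q$-coefficients. On each subvariety occurring in (4) or in the divisors of its functions, the map $x_j-x_{j+1}$ is constant or surjective. Choose $t$ different from the finitely many constant values. All intersections are then proper. Intersecting and pushing forward represents $\zeta$ by a special chain of curves in $X^2$, over some number field.

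Push this chain forward by multiplication by a sufficiently divisible integer $r$. This multiplies $\zeta$ by $r^2$, because $[r]$ acts on $\tilde U$ as $r$. Every function in the resulting chain has divisor supported at the origin, so it is constant.

Since $X$ has no CM, projecting to the summand $\operatorname{Hom}(\tilde U,\tilde U(1)[1])$ gives $\zeta=\mathrm{id}\otimes c$ for a constant $c$. Taking norms, we may assume $c\in\mathbb Q^\times\otimes\mathbb Q$. By Step 1 the real regulator of $\zeta$ vanishes, so $\log|c|=0$. The map $\log|\cdot|$ is injective on $\mathbb Q^\times\otimes\mathbb Q$. Hence $\zeta=0$.

**Step 3: $\Xi_2=0$.** For an elliptic curve, $\kappa$ identifies $\operatorname{Sym}^2\tilde U$ with $\mathbb Q(1)[2]$. So Step 2 says that $\Xi_2$ is alternating in its three target factors. But $\bar\delta$ is symmetric, so the alternating projector on $\tilde U^{\otimes3}$ kills $\mathsf b$. It therefore kills $\Xi_2=\pm[\mathsf bZ_2]$, and $\Xi_2=0$.

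**Step 4: $\Xi_3=0$.** The involution $\iota$ fixes $e$ and $\infty$. Uniqueness in Lemma 2.1 gives $\iota^{\otimes4}\Xi_3=\Xi_3\iota$. Since $\iota=-1$ on $\tilde U$, we get $\Xi_3=-\Xi_3$.

This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

We work over $\mathbb C$ with rational coefficients. This section does not use $DM$.

Let $\xi=\sum n_ix_i$ be the given divisor of degree one, and put $p_\xi=\sum n_ip_{x_i}$. On each $X^j$, let $Q$ be push-forward by the idempotent $p_\xi\times\dots\times p_\xi$, and let $\Delta_j$ be the small diagonal. The hypothesis says that $Q\Delta_3=\operatorname{div}\Gamma$ for a $K_1$-chain $\Gamma$ of surfaces in $X^3$.

**The cycle.** We first recall a standard consequence of the hypothesis. Pulling back the class of $Q\Delta_3$ along $(x,y)\mapsto(x,x,y)$ gives
$$-\delta_*K_X+K_X\times\xi-2\delta_*\xi+2\,\xi\times\xi\sim0.$$
Projecting to the second factor gives $K_X\sim(2g-2)\xi$. Substituting back gives $2g(\delta_*\xi-\xi\times\xi)\sim0$. So we may choose a $K_1$-chain $\Gamma'$ of curves in $X^2$ with $\operatorname{div}\Gamma'=\delta_*\xi-\xi\times\xi$.

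Let $\delta_1(x,y,z)=(x,x,y,z)$, and let $\tau$ exchange the first and third coordinates of $X^4$. Define
$$\Psi=Q(\delta_{1*}\Gamma+\Gamma'\times\Delta_2),\qquad\Xi=\Psi-\tau_*\Psi.\tag{12}$$
Idempotence of $p_\xi$ gives
$$Q\delta_{1*}Q\Delta_3=Q\Delta_4-Q(\delta_*\xi\times\Delta_2),\qquad Q(\xi\times\xi\times\Delta_2)=0.$$
Hence $\operatorname{div}\Psi=Q\Delta_4$. This cycle is symmetric, so $\operatorname{div}\Xi=0$, and $\Xi$ defines a class in $\mathrm{CH}^3(X^4,1)_{\mathbb Q}$.

**Its regulator.** For a $K_1$-chain $C=\sum c_j(Y_j,f_j)$ of surfaces and a 4-form $\varphi$, put
$$r_C(\varphi)=\sum c_j\int_{Y_j}\log|f_j|\,\varphi .$$
This is compatible with push-forward of chains and pullback of forms. When $\operatorname{div}C=0$, its restriction to harmonic forms is Beilinson's real regulator, up to a nonzero constant. In particular it then depends only on the class of $C$.

Take an isotropic pair $\alpha,\beta$, and let $u$ be smooth and real with $i\partial\bar\partial u=-\alpha\wedge\beta$. Put $\varphi=\alpha\times\beta\times\alpha\times\beta$. Then $\varphi$ is fixed by the projector, and $\tau^*\varphi=-\varphi$. The chain $\Gamma'\times\Delta_2$ contributes nothing, because $(\alpha,\beta)=0$.

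Since $\alpha$ and $\beta$ are both $\partial$-closed and $\bar\partial$-closed,
$$\delta_1^*\varphi=-i\partial\bar\partial(u\times\alpha\times\beta).$$
The Poincaré–Lelong formula $\int_Y\log|f|\;i\partial\bar\partial\chi=\pi\int_{\operatorname{div}f}\chi$ now gives
$$r_\Xi(\varphi)=2r_\Gamma(\delta_1^*\varphi)=-2\pi\int_{Q\Delta_3}u\times\alpha\times\beta=-2\pi\int_X(u-u(\xi))\,\alpha\wedge\beta=-\pi\|du\|^2 .$$
By (10) this is nonzero, for every choice of $\Gamma$ and $\Gamma'$.

**Indecomposability.** If $\Xi$ is decomposable, then $r_\Xi$ is a real linear combination of algebraic cycle classes. Its restriction to $V_{\mathbb R}^{\otimes4}$ is therefore invariant under $\mathrm{Hg}$. If the Jacobian is not of CM type, take the pair from Lemma 4.1. Then $N\varphi=2(a+b)\varphi$ with $a+b>0$, so invariance forces $r_\Xi(\varphi)=0$. This contradicts the computation above. ∎
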